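\documentclass[a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,geometry,enumerate}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\C}{\mathbb{C}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\QS}{\mathrm{QS}}
\newcommand{\QD}{\mathrm{QD}}
\newcommand{\CR}{\mathrm{CR}}
\newcommand{\SLE}{\mathrm{SLE}}
\newcommand{\lp}{\mathrm{loop}}
\newcommand{\ol}{\overline}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\capa}{cap}

\title{A converse to conformal welding:\\ only the SLE loop splits the quantum sphere}
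\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
An independent $\SLE_{\gamma^2}$ loop cuts the $\gamma$-Liouville quantum gravity sphere into two surfaces which are conditionally independent given their boundary length. We prove the converse for every $\gamma\in(0,2)$. If a M\"obius invariant measure on Jordan loops cuts the quantum sphere into two surfaces which are independent up to a common scale, then it is a multiple of the $\SLE_{\gamma^2}$ loop measure. Apart from local finiteness of the measure, nothing is assumed about the loop, the laws of the two surfaces, or the way they are glued. We prove the same for a free field with a logarithmic singularity at a typical point of the enclosed domain, and show that no such loop exists when the Liouville central charge is in $(1,25)$. The proof turns independence into the functional equation of a spherical function on the diffeomorphism group of the circle.
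\end{abstract}

\section{Introduction}

Liouville quantum gravity (LQG) is a theory of random surfaces built from the Gaussian free field (GFF), and the Schramm--Loewner evolution (SLE) \cite{Sch00} is a theory of random curves. Much of what is known about both rests on one independence property. If a suitable $\gamma$-LQG surface is cut along an independent $\SLE_\kappa$ curve with $\kappa=\gamma^2$, then the two pieces are independent, given the length of the cut when this is finite. This \emph{conformal welding} phenomenon was discovered by Sheffield \cite{She16} and developed in \cite{DMS21}. For loops on the sphere it was proved by Ang, Holden and Sun \cite{AHS22}, and Baverez and Jego \cite{BJ25} later gave an algebraic proof. See \cite{BP24} for an introduction.

This paper is about the converse problem: \emph{which random curves cut an independent LQG surface into independent pieces?} The known results in this direction assume much more than independence. Uniqueness theorems for welding \cite{She16,MMQ18} recover the curve when both the surfaces and the gluing rule are given. The characterizations of non-simple SLE in \cite{GM17} prescribe the laws of the surfaces cut out by the curve. The characterizations of the SLE loop in \cite{Wer08,BJ24} assume conformal restriction. For $\kappa\notin\{\gamma^2,16/\gamma^2\}$, Ang and Gwynne \cite{AG23a} obtain a form of conditional independence by adding fields which bring the total central charge to $26$; these are again sufficient conditions. To our knowledge it has remained open whether independence alone forces the curve to be an SLE.

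Our first result answers this question for loops on the quantum sphere. Our second result concerns an arbitrary Liouville central charge $\mathbf c>1$. It includes the supercritical range $\mathbf c\in(1,25)$ of \cite{GHPR20}, where the matching value of $\kappa$ is not real. Supercritical LQG can be coupled with loops which depend on the field \cite{AG23b}. We show that, for a loop around a typical point, there is no analog of conformal welding in which the loop is independent of the field.

\subsection{Loop measures and the quantum sphere}

Let $\gamma\in(0,2)$ and $Q=\frac\gamma2+\frac2\gamma$. A \emph{quantum surface} is a domain with a field $\phi$, modulo the coordinate changes $\phi\mapsto\phi\circ\psi+Q\log|\psi'|$. If $\mathsf P$ is a measure on fields or on quantum surfaces and $a\in\R$, we write $\mathsf P+a$ for its image under $\phi\mapsto\phi+a$. Let $\QS$ be the infinite measure describing the unmarked quantum sphere \cite{DMS21,AHS22}.

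By a \emph{loop measure} we mean a non-zero M\"obius invariant measure $\mu$ on Jordan domains $D\subset\widehat\C$, or equivalently on oriented Jordan loops, such that
\begin{equation}\label{eq:finite}
\mu\big[\,0\in D,\ \infty\notin\ol D,\ 1\le\capa(\ol D)\le e\,\big]<\infty .
\end{equation}
Here $\capa$ is the logarithmic capacity. Condition \eqref{eq:finite} holds if the loops of spherical diameter at least $\varepsilon$ have finite mass for each $\varepsilon>0$. Zhan's measures $\SLE_\kappa^\lp$ with $\kappa\le4$ \cite{Zha21}, oriented uniformly, are loop measures. If $(\widehat\C,\phi)$ is sampled from $\QS$ and $D$ from $\mu$, then by M\"obius invariance the law of the decorated surface does not depend on the embedding. We denote it by $\QS\otimes\mu$.

\begin{definition}\label{def:split}
A loop measure $\mu$ \emph{splits} the $\gamma$-quantum sphere if, under $\QS\otimes\mu$, the pair of quantum surfaces $(D,\phi)$ and $(\widehat\C\setminus\ol D,\phi)$ has law
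\begin{equation}\label{eq:split}
\int_\R(\mathsf P+a)\times(\mathsf P^*+a)\,m(da)
\end{equation}
for some probability measures $\mathsf P,\mathsf P^*$ and some $\sigma$-finite measure $m$ on $\R$.
\end{definition}

In words, the two sides are independent up to a common scale. We do not ask that they be quantum disks, or that the loop have a quantum length.

\begin{theorem}\label{thm:sphere}
Let $\gamma\in(0,2)$. A loop measure splits the $\gamma$-quantum sphere if and only if it is a constant multiple of $\SLE^\lp_{\gamma^2}$.
\end{theorem}

The ``if'' part is the theorem of \cite{AHS22}. The ``only if'' part shows in particular that $\SLE_\kappa^\lp$ does not split the $\gamma$-quantum sphere for any $\kappa\in(0,4]\setminus\{\gamma^2\}$.

\subsection{Decoupling loops for general central charge}\label{sec:intro-cone}

Now let $Q>0$ be arbitrary, let $\alpha\in(0,2Q)$, and set
\[
\mathbf c=1+6Q^2,\qquad \Delta=\Delta_\alpha=\tfrac\alpha2\big(Q-\tfrac\alpha2\big)\in\big(0,\tfrac{Q^2}4\big],\qquad \alpha^*=2Q-\alpha .
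\]
Let $\eta$ be a random Jordan loop in $\C$ whose interior $D$ contains $0$. Laws of such loops are always understood modulo rotations and dilations. Let $f:\D\to D$ and $G:\D\to\widehat\C\setminus\ol D$ be conformal maps with $f(0)=0$ and $G(0)=\infty$, precomposed with independent uniform rotations. We write
\[
g=1/G,\qquad \hat f=f/f'(0)=z+a_2z^2+a_3z^3+\cdots,\qquad \hat g=g/g'(0),\qquad q=f'(0)g'(0).
\]
Then $|q|=\CR_D(0)/\capa(\ol D)\le1$, where $\CR$ denotes conformal radius. The number $-\log|q|$ is called the electrical thickness of $\eta$.

Let $h$ be an independent whole-plane GFF, with covariance $-\log|z-w|$ on test functions of mean zero. Let $\phi=h-\alpha\log|\cdot|$, which is the field of a quantum cone viewed modulo scaling. The two sides of $\eta$ are described by
\begin{equation}\label{eq:XY}
X=\phi\circ f+Q\log|f'|,\qquad Y=\phi\circ G+Q\log|G'| .
\end{equation}

\begin{definition}
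The loop $\eta$ is \emph{$(Q,\alpha)$-decoupling} if $X$ and $Y$, each viewed modulo additive constants, are independent. It is \emph{$\Delta$-centered} if $\CR_D^{2\Delta-2}$ is a.s.\ integrable on $D$, and $\eta-z$ has the same law as $\eta$ when $z\in D$ is sampled with density proportional to $\CR_D(z)^{2\Delta-2}$.
\end{definition}

Being $1$-centered means that the origin is a uniform point of $D$. In general, centering says that the origin is a typical location for an insertion of weight $\Delta$.

If $\mu$ is a loop measure, we call the law of $\partial D$ conditioned on the event in \eqref{eq:finite} the \emph{shape law} of $\mu$. Let $\cL_\kappa$ be the shape law of $\SLE_\kappa^\lp$.

\begin{theorem}\label{thm:cone}
Let $Q>0$ and $\alpha\in(0,2Q)$. Consider the laws of $(Q,\alpha)$-decoupling loops which are $\Delta_\alpha$-centered.
\begin{enumerate}[(i)]
\item If $Q<2$, there is no such law.
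\item If $Q=2$, there is at most one.
\item If $Q=\frac\gamma2+\frac2\gamma$ with $\gamma\in(0,2)$, there is one if and only if $\frac\gamma2<\alpha<2Q-\frac\gamma2$. It is then unique, and it is proportional to $|q|^{2\Delta_\alpha-2}\cL_{\gamma^2}$.
\end{enumerate}
\end{theorem}

Without centering, there is at most a one-parameter family of decoupling laws, and a single second moment identifies SLE among them.

\begin{theorem}\label{thm:general}
Let $Q>0$ and $\alpha\in(0,2Q)$. For each value of $\E|a_2|^2$ there are at most two laws of $(Q,\alpha)$-decoupling loops. Moreover, Theorem~\ref{thm:cone} remains true if centering is replaced by the condition $\E|a_2|^2=1/(2\Delta_\alpha)$.
\end{theorem}

\subsection{Overview of the proof}

Given the loop, $(X,Y)$ is Gaussian. Its Laplace transform is a generating function for certain polynomials in the coefficients of $f$ and $g$, and decoupling means that the expectations of these polynomials factorize.

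Now cut the sphere along $\eta$ and glue it back after twisting the inner boundary by an analytic diffeomorphism. By a Ward identity, this has the same effect on the outer field as inserting an observable of the inner field. Independence therefore implies that, after an explicit reweighting, the twist only multiplies the law of the \emph{outer} map by a constant. The key point is that the outer map determines the loop, and hence the \emph{inner} map up to rotation. So the law of the loop is a joint eigenvector of all twists, and the eigenvalues are multiplicative. This is the functional equation of a spherical function on $\mathrm{Diff}(S^1)$.

For a centered loop, a short computation in the Witt algebra shows that the eigenvalues are trivial, and this determines all moments of $\hat f$. The welding theorem of \cite{AHS22} then identifies the unique solution when $Q>2$. When $Q<2$, the moments are incompatible with the Schwarz lemma. Without centering we use the classification of weight modules in \cite{Mat92,MZ07}.

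Several of our tools are known. The Virasoro action on coefficients of univalent maps is due to Kirillov and Yuriev \cite{KY88}, and Lemma~\ref{lem:ward} is a form of the Coulomb gas Ward identity \cite{KM13}. Measures compatible with this action were considered in \cite{AM01}. Moments of Riemann maps were computed from infinitesimal symmetries in \cite{CP14,BJ24}. In \cite{BJ25} it is shown that the SLE welding is quasi-invariant under analytic diffeomorphisms, and that related identities characterize the Neumann GFF. Changing an insertion by reweighting the curve is an idea from \cite{AHS21}, used for loops in \cite{ACSW24}. The new step is to \emph{derive} the symmetry from independence.

\subsection{Outlook and perspectives}

\begin{itemize}
\item The proof of Theorem~\ref{thm:general} produces a parameter $\lambda$, and SLE corresponds to $\lambda\in\{0,1\}$. For $Q>2$ we expect other values to occur, by welding two disks at boundary insertions $\beta$ and $\gamma-\beta$. We do not prove this, and we do not exclude other values of $\lambda$ when $Q<2$.
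\item For $Q=2$ we only prove uniqueness. The solution should come from the $\SLE_4$ loop; compare \cite{BJ25}.
\item It would be interesting to characterize chordal $\SLE_\kappa(\rho_-;\rho_+)$ and non-simple SLE in the same way. In the non-simple case one complementary component no longer determines the curve.
\end{itemize}

\section{Preliminaries}

\subsection{The quantum sphere and the SLE loop}

We use three results from the literature. In each of them $\gamma\in(0,2)$ and $Q=\frac\gamma2+\frac2\gamma$. Let $\QD(\ell)$ be the finite measure on unmarked quantum disks with boundary length $\ell$.

\begin{theorem}[{\cite[Theorem 1.1]{AHS22}}]\label{thm:AHS}
Under $\QS\otimes\SLE^\lp_{\gamma^2}$, the two sides of the loop have law $C\int_0^\infty\ell\,\QD(\ell)\times\QD(\ell)\,d\ell$ for some $C\in(0,\infty)$.
\end{theorem}

By scaling, $\QD(\ell)$ is a multiple of $\QD(1)+\frac2\gamma\log\ell$. Hence $\SLE^\lp_{\gamma^2}$ splits the $\gamma$-quantum sphere.

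\begin{proposition}[{\cite[Proposition A.13]{DMS21} and \cite[Appendix B]{AHS21}}]\label{prop:LF}
Sample a surface from $\QS$ and two points from its unnormalized area measure. Embed it with these points at $0$ and $\infty$, choosing the remaining rotation and dilation from Haar measure. Up to a multiplicative constant, the field has the law of
\begin{equation}\label{eq:LF}
h-\gamma\log|\cdot|-(2Q-2\gamma)\log^+|\cdot|+c .
\end{equation}
Here $h$ is the GFF with covariance $-\log|z-w|+\log^+|z|+\log^+|w|$, and $c$ is sampled independently from $e^{-(2Q-2\gamma)c}\,dc$.
\end{proposition}

\begin{theorem}[{\cite[Theorem 1.3]{ACSW24}}]\label{thm:thick}
We have $\cL_\kappa[|q|^{-b}]<\infty$ if and only if $b<1-\frac\kappa8$.
\end{theorem}

\subsection{Univalent maps and multiplicative chaos}

Let $\cS$ be the compact space of univalent maps $z+O(z^2)$ on $\D$ \cite{Dur83}. By the Stone--Weierstrass theorem, a finite measure on $\cS$ is determined by the integrals of polynomials in the Taylor coefficients and their conjugates.

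A \emph{pair} $(f,G)$ consists of univalent maps $f:\frac9{10}\D\to\C$ and $G:\D\to\widehat\C$ with disjoint images and $G(0)=\infty$. Before evaluating any function of a pair we translate both maps so that $f(0)=0$. We then define $g,\hat f,\hat g,q$ as in Section~\ref{sec:intro-cone}. By Koebe's theorems, $q$ and each coefficient of $\hat f$ and $\hat g$ are bounded uniformly over all pairs. A \emph{Jordan pair} is a pair formed by the Riemann maps of the two sides of a Jordan loop.

For a Jordan pair, $\hat g$ determines the loop up to rotation and dilation, because $D$ is the complement of $\ol{G(\D)}$. We will use this in the following form:
\begin{equation}\label{eq:match}
\begin{gathered}
\text{on Jordan pairs, $|q|$ and every Borel function of $\hat f$ which is invariant}\\
\text{under $\hat f\mapsto e^{-i\theta}\hat f(e^{i\theta}\,\cdot)$ are Borel functions of $\hat g$.}
\end{gathered}
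\end{equation}

\begin{lemma}\label{lem:gmc}
Let $H$ be the centered Gaussian harmonic function on $\D$ with covariance $-2\log|1-z\ol w|$. For $p\in(0,1)$, the variables
\[
M_r(p)=(1-r^2)^{p^2}\int_0^{2\pi}e^{pH(re^{i\theta})}\frac{d\theta}{2\pi},\qquad r\in(0,1),
\]
have mean one and are uniformly integrable.
\end{lemma}

\begin{proof}
Let $\Xi$ be the Gaussian field on the unit circle with covariance $-2\log|z-w|$. For $p<1$ the chaos $e^{p\Xi}\frac{d\theta}{2\pi}$ is subcritical, so its normalized total mass $M$ is an $L^1$ limit of mean one \cite{BP24}. Write the $n$th Fourier coefficient of $\Xi$ as $r^n\Xi_n'+\sqrt{1-r^{2n}}\,\Xi_n''$, where $\Xi'$ and $\Xi''$ are independent copies of $\Xi$. Then $\E[M\mid\Xi']$ has the law of $M_r(p)$.
\end{proof}

\subsection{The Virasoro and Witt algebras}\label{sec:vir}

On power series in $s=(s_1,s_2,\dots)$, define $J_0=-\frac\alpha2$, and $J_n=-\frac{s_n}2$, $J_{-n}=n\,\partial_{s_n}$ for $n\ge1$. Put $J(u)=\sum_nJ_nu^{-n-1}$, and define operators $\mathsf L_n$ by
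\begin{equation}\label{eq:T}
\sum_n\mathsf L_nu^{-n-2}=QJ'(u)\,-:\!J(u)^2\!: .
\end{equation}
The colons mean that derivatives are placed to the right.

Let $\cF=\C[\partial_1,\partial_2,\dots]$, graded by $\deg\partial_n=n$. It is paired with power series by $(x,\Phi)\mapsto x(\partial_s)\Phi(0)$. Let $L_n$ be the transpose of $\mathsf L_n$ on $\cF$. This is the standard oscillator (Feigin--Fuchs) representation \cite{KR87}:
\[
[L_m,L_n]=(m-n)L_{m+n}+\tfrac{\mathbf c}{12}(m^3-m)\delta_{m+n,0},\qquad L_01=\Delta,\qquad L_n1=0\ \ (n>0).
\]
Since $\mathbf c>1$ and $\Delta>0$, the Verma module with these parameters is irreducible by the Kac determinant formula \cite[Lecture 8]{KR87}. It has the same graded dimensions as $\cF$, so $\cF$ is irreducible.

Let $\cP=\cF\otimes\ol\cF$, write $1=1\otimes\ol1$, and define
\[
R_n(x\otimes\ol{x'})=L_nx\otimes\ol{x'}-x\otimes\ol{L_{-n}x'} .
\]
The central terms cancel, so $[R_m,R_n]=(m-n)R_{m+n}$. Thus $\cP$ is a module over the Witt algebra. We denote the enveloping algebra of the Witt algebra by $\cU$, graded by $\deg R_n=n$, and its degree zero part by $\cU_0$. The \emph{weights} of $\cP$ are the eigenvalues of $R_0$, and we set $\cP_0=\ker R_0$.

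For a Laurent polynomial $v(z)=\sum v_nz^{n+1}$, let $L_v=\sum v_nL_n$ and $R_v=\sum v_nR_n$. We call $v$ \emph{real} if $v_{-n}=-\ol{v_n}$, which means that $v$ is tangent to the unit circle. In this case $R_v(x\otimes\ol{x'})=L_vx\otimes\ol{x'}+x\otimes\ol{L_vx'}$.

\begin{lemma}\label{lem:cyclic}
The powers $R_v^k$, with $v$ real and $k\ge0$, span $\cU$. Moreover, $\cP=\cU\cdot1$.
\end{lemma}

\begin{proof}
The first claim follows from polarization and the Poincar\'e--Birkhoff--Witt theorem. For $n>0$ we have $R_{-n}(x\otimes\ol1)=L_{-n}x\otimes\ol1$, so $\cU\cdot1$ contains $\cF\otimes\ol1$. If it contains $\cF\otimes\ol{x'}$, then the definition of $R_n$ shows that it contains $\cF\otimes\ol{L_{-n}x'}$. The second claim follows by induction.
\end{proof}

The next result is needed only for Theorem~\ref{thm:general}.

\begin{theorem}[\cite{Mat92,MZ07}]\label{thm:mathieu}
Let $M$ be a simple module over the Witt algebra on which $R_0$ is diagonalizable with integer eigenvalues. Suppose that some non-zero weight space is finite dimensional. Then $M$ is a highest weight module, a lowest weight module, or a subquotient of a module $T_\lambda$ with basis $(b_k)_{k\in\Z}$ and action $R_nb_k=-(k+\lambda n)b_{k+n}$, where $\lambda\in\C$.
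\end{theorem}

\section{Decoupling as an eigenvalue equation}

In this section we show that a loop is decoupling exactly when its law is an eigenvector of certain rewelding operations. We first express decoupling in terms of moments. We then compute how these moments change under rewelding, first infinitesimally and then for a small positive time.

\subsection{The joint Laplace transform}

Let $\rho$ and $\tau$ be real signed measures of total mass zero, compactly supported in the domains of $f$ and $g$. Define $V$ by
\begin{align}
\log V&=A_{f,\alpha}(\rho)+A_{g,\alpha^*}(\tau)-\frac12\iint\log\big(1-f(z)g(w)\big)\,\rho(dz)\tau(dw),\label{eq:V}\\
A_{f,\alpha}(\rho)&=\frac12\int\Big(Q\log f'(z)-\alpha\log\frac{f(z)}z\Big)\rho(dz)-\frac14\iint\log\frac{f(z)-f(z')}{z-z'}\,\rho(dz)\rho(dz').\notag
\end{align}
All the integrands are holomorphic. Hence $V=V(s,t)$ depends only on the moments $s_n=\int z^n\,d\rho$ and $t_n=\int w^n\,d\tau$. Every finitely supported complex sequence occurs as $(s_n)$: take a radial measure times a real trigonometric polynomial in $\arg z$.

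For $x,y\in\cF$, let $V[x,y]=x(\partial_s)y(\partial_t)V(0,0)$. This is a polynomial in $q$ and the coefficients of $\hat f$ and $\hat g$, so it is bounded on the set of pairs. Note that $V[x,1]$ depends only on $\hat f$, and $V[1,y]$ only on $\hat g$. Define a bilinear map $W$ on $\cP\times\cP$ by
\[
W[x\otimes\ol{x'},\,y\otimes\ol{y'}]=V[x,y]\,\ol{V[x',y']} .
\]

By the Markov property of the GFF we have, modulo constants,
\[
X=X^0+H-\alpha\log|\cdot|,\qquad Y=Y^0+H^*-\alpha^*\log|\cdot| .
\]
Here $H$ and $H^*$ are harmonic on $\D$ and vanish at $0$. The fields $X^0$ and $Y^0$ are zero boundary GFFs on $\D$, independent of each other and of $(f,G,H,H^*)$. Let $\Gamma(s)=\exp\big(\sum_n|s_n|^2/2n\big)$.

\begin{lemma}\label{lem:laplace}
We have
\begin{equation}\label{eq:laplace}
\E\big[e^{(H,\rho)+(H^*,\tau)}\,\big|\,f,G\big]=\Gamma(s)\,\Gamma(t)\,|V(s,t)|^2 .
\end{equation}
The loop $\eta$ is $(Q,\alpha)$-decoupling if and only if
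\begin{equation}\label{eq:factor}
\E\,W[P,P']=\E\,W[P,1]\cdot\E\,W[1,P']\qquad\text{for all }P,P'\in\cP .
\end{equation}
\end{lemma}

\begin{proof}
Condition on $(f,G)$. On measures of mass zero, $H$ has mean $Q\log|f'|-\alpha\log|f/z|$. Subtracting the Green's function of $\D$ from $-\log|f(z)-f(z')|$ shows that its covariance is
\[
-\log\Big|\frac{f(z)-f(z')}{z-z'}\Big|-\log|1-z\ol{z'}| .
\]
The same holds for $H^*$ with $(g,\alpha^*)$ in place of $(f,\alpha)$. The cross covariance is $-\log|1-f(z)g(w)|$. This gives \eqref{eq:laplace}.

Suppose that $X$ and $Y$ are independent. Their joint Laplace transform is that of $(H,H^*)$ times a function of $\rho$ times a function of $\tau$. Therefore
\[
\E|V(s,t)|^2=\E|V(s,0)|^2\,\E|V(0,t)|^2
\]
for all finitely supported $s,t$. Expanding in $s,\ol s,t,\ol t$ shows that this identity is equivalent to \eqref{eq:factor}. Conversely, by \eqref{eq:laplace} the identity implies that the Taylor coefficients of $H$ are independent of those of $H^*$. Then $X$ and $Y$ are independent.
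\end{proof}

\subsection{The Ward identity}

Let $v$ be a Laurent polynomial. For a pair $(f,G)$, set
\begin{equation}\label{eq:xi}
\xi(\zeta)=\frac1{2\pi i}\oint_{|u|=3/4}\frac{v(u)f'(u)^2}{f(u)-\zeta}\,du .
\end{equation}
Let $D_v$ be the derivative along the Schiffer variation $\delta f=\xi\circ f$ on $\frac34\D$, $\delta G=\xi\circ G$. Expanding \eqref{eq:xi} in powers of $\zeta$ shows that $D_v$ preserves $\C[a_2,a_3,\dots]$. Since $\xi(\infty)=0$, the variation does not change $g'(0)$, so $D_v\log q=\Res_0\big[v\,(f'/f)^2\big]$. Writing $Sf$ for the Schwarzian derivative, define
\begin{equation}\label{eq:K}
K_v=\Delta\,D_v\log q+\frac{\mathbf c}{12}\Res_0\big[v\,Sf\big]\ \in\ \C[a_2,a_3,\dots].
\end{equation}

\begin{lemma}\label{lem:ward}
For all $x,y\in\cF$ we have $(D_v+K_v)V[x,y]=V[L_vx,y]$.
\end{lemma}

\begin{proof}
Let $\mathsf L_v=\sum v_n\mathsf L_n$. It suffices to prove $(D_v+K_v)V=\mathsf L_vV$ at finitely supported $s$ and $t$. Represent these by measures $\rho,\tau$ with smooth densities on the circle of radius $\frac12$. Let $\omega$ be the uniform probability measure on that circle, and put
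\[
\tilde\rho=\rho+\alpha\omega,\qquad\tilde\tau=\tau+\alpha^*\omega,\qquad\nu=f_*\tilde\rho+G_*\tilde\tau,\qquad j(\zeta)=-\frac12\int\frac{\nu(d\zeta')}{\zeta-\zeta'} .
\]

\emph{Step 1: The variation of $V$.} By the mean value property,
\[
A_{f,\alpha}(\rho)+\Delta\log f'(0)=\frac Q2\int\log f'\,d\tilde\rho-\frac14\iint\log\frac{f(z)-f(z')}{z-z'}\,d\tilde\rho\,d\tilde\rho ,
\]
and similarly for $g$. The last term of \eqref{eq:V} is unchanged if $\rho,\tau$ are replaced by $\tilde\rho,\tilde\tau$. Now substitute $g=1/G$. The terms $\int\log G\,d\tilde\tau$ have total coefficient $-Q+\frac{\alpha^*}2+\frac\alpha2=0$. So, up to a constant which depends only on $\rho$, $\tau$ and the choice of branches,
\[
\log V+\Delta\log q=\frac Q2\int\log f'\,d\tilde\rho+\frac Q2\int\log G'\,d\tilde\tau-\frac14\iint\log(\zeta-\zeta')\,d\nu\,d\nu .
\]
The right side does not change when the pair is translated. Differentiating it and inserting \eqref{eq:xi} gives
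\begin{equation}\label{eq:step1}
\begin{split}
D_v(\log V+\Delta\log q)&=\frac Q2\int\xi'\,d\nu-\frac14\iint\frac{\xi(\zeta)-\xi(\zeta')}{\zeta-\zeta'}\,d\nu\,d\nu\\
&=\frac1{2\pi i}\oint_{|u|=3/4}v\,f'^2\,(Qj'-j^2)\circ f\;du .
\end{split}
\end{equation}

\emph{Step 2: The action of $\mathsf L_v$.} For $\frac12<|u|<\frac9{10}$ we have $J(u)=-\frac12\int\frac{\tilde\rho(dz)}{u-z}+\nabla(u)$. Here $\nabla(u)=\sum_{n\ge1}nu^{n-1}\partial_{s_n}$ differentiates $\rho$ in the direction of the dipole $\partial_u\delta_u$. From \eqref{eq:V} we obtain
\[
I(u):=\frac{J(u)V}V=f'(u)\,j(f(u))+\frac Q2\frac{f''(u)}{f'(u)}
\]
and
\[
\nabla(u)^2\log V=-\frac12\,\partial_u\partial_{u'}\log\frac{f(u)-f(u')}{u-u'}\Big|_{u'=u}=-\frac{Sf(u)}{12}.
\]
Hence \eqref{eq:T} gives
\[
V^{-1}\sum_nu^{-n-2}\,\mathsf L_nV=QI'-I^2+\frac{Sf}{12}=f'^2\,(Qj'-j^2)\circ f+\Big(\frac{Q^2}2+\frac1{12}\Big)Sf .
\]
The last coefficient is $\mathbf c/12$. We conclude by integrating against $v$ and comparing with \eqref{eq:step1}.
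\end{proof}

\begin{lemma}\label{lem:span}
The map $x\mapsto V[x,1]$ is a bijection from $\cF$ onto $\C[a_2,a_3,\dots]$. Likewise, $y\mapsto V[1,y]$ is a bijection onto the polynomials in the coefficients of $\hat g$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:ward} the kernel of the first map is a submodule of $\cF$. It does not contain $1$, so it vanishes. The map preserves degrees if we set $\deg a_{n+1}=n$, and the two spaces have the same finite dimension in each degree. The second claim is the first with $\alpha^*\in(0,2Q)$ in place of $\alpha$.
\end{proof}

We may therefore identify $P\in\cP$ with the function $P(\hat f):=W[P,1]$. In this way $\cP$ becomes the space of all polynomials in the $a_n$ and $\ol{a_n}$, and $\cP_0$ becomes the subspace of rotation invariant ones.

\subsection{Rewelding along the loop}

\begin{lemma}\label{lem:flow}
Let $v$ be real, with flow $\sigma_\varepsilon$. There is $\varepsilon_0=\varepsilon_0(v)>0$ with the following property. Each Jordan pair $(f,G)$ extends to a family of Jordan pairs $(f_\varepsilon,G_\varepsilon)$, $|\varepsilon|<\varepsilon_0$, not depending on $Q$ or $\alpha$, such that
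\begin{equation}\label{eq:taylor}
|C_\varepsilon|^2\,W[P,P'](f_\varepsilon,G_\varepsilon)=\sum_{k\ge0}\frac{\varepsilon^k}{k!}\,W[R_v^kP,P'](f,G),\qquad C_\varepsilon:=\exp\int_0^\varepsilon K_v(\hat f_r)\,dr .
\end{equation}
For each $P,P'\in\cP$ the series converges uniformly over all Jordan pairs. If $v$ is a polynomial of degree at most two, then $f_\varepsilon=f\circ\sigma_\varepsilon$ and $G_\varepsilon=G$.
\end{lemma}

\begin{proof}
\emph{Step 1: Construction for complex time.} Fix a smooth function $\beta$ which is $0$ on $\{|z|\le\frac14\}$ and $1$ on $\{|z|\ge\frac12\}$. For complex $\varepsilon$ with $|\varepsilon|<2\varepsilon_0$, let
\[
\psi_\varepsilon(z)=z+\beta(z)\big(\sigma_{-\varepsilon}(z)-z\big).
\]
If $\varepsilon_0$ is small, then $\psi_\varepsilon$ is $C^1$-close to the identity on $\ol\D$. Its Beltrami coefficient is holomorphic in $\varepsilon$ and supported in $\frac12\ol\D$.

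Let $\Omega_\varepsilon(\zeta)=\zeta+O(1/\zeta)$ be the quasiconformal homeomorphism of $\C$ whose Beltrami coefficient is that of $\psi_\varepsilon\circ f^{-1}$ on $f(\D)$ and zero elsewhere. It is holomorphic in $\varepsilon$ by \cite{AB60}. Then
\[
f_\varepsilon=\Omega_\varepsilon\circ f\circ\psi_\varepsilon^{-1},\qquad G_\varepsilon=\Omega_\varepsilon\circ G
\]
form a pair. Near the circle $|z|=\frac34$ we have $f_\varepsilon=\Omega_\varepsilon\circ f\circ\sigma_\varepsilon$. By Cauchy's formula, the coefficients of the pair are therefore holomorphic in $\varepsilon$.

For real $\varepsilon$ we have $\psi_\varepsilon(\D)=\D$, so $(f_\varepsilon,G_\varepsilon)$ is a Jordan pair for the loop $\Omega_\varepsilon(\eta)$. If in addition $v$ is a polynomial of degree at most two, then $\sigma_\varepsilon$ is an automorphism of $\D$. In that case $\Omega_\varepsilon$ equals $f\circ\sigma_\varepsilon\circ\psi_\varepsilon\circ f^{-1}$ on $f(\D)$ and the identity elsewhere. This proves the last claim.

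\emph{Step 2: The derivative.} Let $B=(\partial_\varepsilon\Omega_\varepsilon)\circ\Omega_\varepsilon^{-1}$. It is holomorphic on and outside the curve $f_\varepsilon(\{|u|=\frac34\})$, and it vanishes at infinity. The function $A=(\partial_\varepsilon f_\varepsilon)\circ f_\varepsilon^{-1}$ is holomorphic on and inside this curve. Since $\partial_\varepsilon\sigma_\varepsilon=v\,\sigma_\varepsilon'$, we have $A-B=(vf_\varepsilon')\circ f_\varepsilon^{-1}$ on the curve.

By Cauchy's formula, the function \eqref{eq:xi} for the pair $(f_\varepsilon,G_\varepsilon)$ equals $A$ inside the curve and $B$ outside. Thus $\partial_\varepsilon$ acts on the pair as $D_v$, and Lemma~\ref{lem:ward} gives
\[
\partial_\varepsilon\big(C_\varepsilon V[x,y](f_\varepsilon,G_\varepsilon)\big)=C_\varepsilon V[L_vx,y](f_\varepsilon,G_\varepsilon).
\]

\emph{Step 3: The expansion.} The function $C_\varepsilon V[x,y](f_\varepsilon,G_\varepsilon)$ is holomorphic for $|\varepsilon|<2\varepsilon_0$. It is bounded there uniformly in $(f,G)$, because $K_v$ and $V[x,y]$ are bounded on pairs. By Step 2 its Taylor series is $\sum_k\varepsilon^kV[L_v^kx,y]/k!$. By Cauchy's estimates this converges uniformly in $(f,G)$ for $|\varepsilon|<\varepsilon_0$. Multiplying by the conjugate of the series for $(x',y')$ gives \eqref{eq:taylor}.
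\end{proof}

\subsection{The eigenvalue equation}

\begin{proposition}\label{prop:eigen}
The loop $\eta$ is $(Q,\alpha)$-decoupling if and only if
\begin{equation}\label{eq:eigen}
\E\big[|C_\varepsilon|^2\,\Psi(\hat g_\varepsilon)\big]=\E\big[|C_\varepsilon|^2\big]\,\E\big[\Psi(\hat g)\big]
\end{equation}
for every real $v$, every $\varepsilon\in(-\varepsilon_0,\varepsilon_0)$, and every Borel function $\Psi$ on $\cS$ which is bounded or non-negative.
\end{proposition}

\begin{proof}
Equation \eqref{eq:eigen} is an equality between two finite measures on $\cS$. By Lemma~\ref{lem:span}, it holds for all $\Psi$ if and only if it holds for $\Psi=W[1,P']$ with $P'\in\cP$. By \eqref{eq:taylor}, this is equivalent to
\[
\E\,W[R_v^k1,P']=\E\,W[R_v^k1,1]\cdot\E\,W[1,P']\qquad\text{for all }k\ge0 .
\]
The vectors $R_v^k1$ span $\cP$ by Lemma~\ref{lem:cyclic}. So these identities, for all real $v$, are equivalent to \eqref{eq:factor}.
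\end{proof}

Define linear functionals on $\cP$ and on $\cU$ by
\[
\cE(P)=\E[P(\hat f)],\qquad\Theta(U)=\cE(U\cdot1).
\]
Since $f$ is rotated uniformly, $\cE$ vanishes on vectors of non-zero weight. Hence $\Theta$ vanishes on elements of non-zero degree. By Lemmas~\ref{lem:cyclic} and~\ref{lem:span},
\begin{equation}\label{eq:determine}
\text{for fixed $(Q,\alpha)$, the functional $\Theta$ determines the law of $\eta$.}
\end{equation}
We say that $\Theta$ is \emph{trivial} if it vanishes on every non-empty product of the $R_n$.

\begin{corollary}\label{cor:char}
If $\eta$ is $(Q,\alpha)$-decoupling, then
\begin{equation}\label{eq:char}
\cE(UP)=\Theta(U)\,\cE(P)\qquad\text{for all }U\in\cU\text{ and }P\in\cP_0 .
\end{equation}
In particular, $\cE\circ U=\Theta(U)\,\cE$ for every $U\in\cU_0$.
\end{corollary}

\begin{proof}
By \eqref{eq:match} there is a bounded Borel function $\Psi$ with $P(\hat f)=\Psi(\hat g)$ on Jordan pairs. Both $(f,G)$ and $(f_\varepsilon,G_\varepsilon)$ are Jordan pairs, so \eqref{eq:eigen} gives
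\[
\E\big[|C_\varepsilon|^2P(\hat f_\varepsilon)\big]=\E\big[|C_\varepsilon|^2\big]\,\cE(P).
\]
Expanding by \eqref{eq:taylor} proves \eqref{eq:char} for $U=R_v^k$, and these elements span $\cU$. For $U\in\cU_0$, both $\cE\circ U$ and $\cE$ vanish on non-zero weights, which gives the last claim.
\end{proof}

\begin{corollary}\label{cor:tilt}
Let $\eta$ be $(Q,\alpha)$-decoupling. Let $\alpha'\in(0,2Q)$ and $\delta=\Delta_{\alpha'}-\Delta_\alpha$, and suppose that $\E|q|^{2\delta}<\infty$. Then the law of $\eta$ weighted by $|q|^{2\delta}/\E|q|^{2\delta}$ is $(Q,\alpha')$-decoupling, with the same functional $\Theta$.
\end{corollary}

\begin{proof}
Let $C'_\varepsilon$ be defined with $\alpha'$ in place of $\alpha$. By \eqref{eq:K} we have $|C_\varepsilon'|^2=|C_\varepsilon|^2|q_\varepsilon/q|^{2\delta}$. By \eqref{eq:match} we may apply \eqref{eq:eigen} to $|q|^{2\delta}\Psi$ for any $\Psi\ge0$. This gives
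\[
\E\big[|q|^{2\delta}|C_\varepsilon'|^2\Psi(\hat g_\varepsilon)\big]=\E\big[|C_\varepsilon|^2|q_\varepsilon|^{2\delta}\Psi(\hat g_\varepsilon)\big]=\E\big[|C_\varepsilon|^2\big]\,\E\big[|q|^{2\delta}\Psi(\hat g)\big].
\]
So the weighted law satisfies \eqref{eq:eigen} for $\alpha'$, with the same eigenvalue $\E|C_\varepsilon|^2=\sum_k\varepsilon^k\Theta(R_v^k)/k!$.
\end{proof}

Since $|q|\le1$ and $\Delta_\alpha\le\Delta_Q$, Corollary~\ref{cor:tilt} always applies with $\alpha'=Q$.

\section{Identification of the loop}

In this section we prove Theorems~\ref{thm:sphere}, \ref{thm:cone} and~\ref{thm:general}. We show that centering makes $\Theta$ trivial, and that a trivial $\Theta$ forces $Q\ge2$. We then relate the quantum sphere to the setting of Section~\ref{sec:intro-cone}. Loops which are not centered are treated last.

\subsection{Centered loops}

\begin{proposition}\label{prop:trivial}
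If $\eta$ is $(Q,\alpha)$-decoupling and $\Delta_\alpha$-centered, then $\Theta$ is trivial.
\end{proposition}

\begin{proof}
\emph{Step 1: Invariance under automorphisms of the disk.} For an automorphism $\sigma$ of $\D$, let $\hat f^\sigma=(f\circ\sigma-f(\sigma(0)))/(f\circ\sigma)'(0)$. Let $d\sigma$ be the Haar measure, which is both left and right invariant. We have $|(f\circ\sigma)'(0)|=\CR_D(f(\sigma(0)))$, and the image of $d\sigma$ under $\sigma\mapsto f(\sigma(0))$ is a multiple of $\CR_D(z)^{-2}d^2z$.

Centering therefore says that $\hat f$ has the law of $\hat f^\sigma$, where $\sigma$ is sampled from $Z^{-1}|(f\circ\sigma)'(0)|^{2\Delta}d\sigma$ and $Z=Z(f)$ is the normalizing constant. For a fixed automorphism $\sigma_*$ and $P\in\cP$, right invariance gives
\[
\E\big[|(\hat f\circ\sigma_*)'(0)|^{2\Delta}P(\hat f^{\sigma_*})\big]=\E\Big[Z^{-1}\!\int|(f\circ\sigma\circ\sigma_*)'(0)|^{2\Delta}P(\hat f^{\sigma\circ\sigma_*})\,d\sigma\Big]=\cE(P).
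\]
Take $\sigma_*=\sigma_\varepsilon$, where $v$ is a real polynomial of degree at most two. Then $\Res_0[vSf]=0$, so the left side is $\E[|C_\varepsilon|^2P(\hat f_\varepsilon)]$. By \eqref{eq:taylor} we get $\cE\circ R_v=0$. Hence $\cE\circ R_n=0$ for $n=-1,0,1$.

\emph{Step 2: Invariance under the Witt algebra.} For a linear functional $\Lambda$ on $\cP$, write $e_n\Lambda=\Lambda\circ R_n$. Then $[e_m,e_n]=(n-m)e_{m+n}$. Put $\Lambda=e_{-2}\cE$. By Step 1 we have $e_1\Lambda=-3e_{-1}\cE=0$. By Corollary~\ref{cor:char} we have $e_2\Lambda=a\cE$ for some $a\in\C$.

We claim that $a=0$. Since $e_3=[e_1,e_2]$, we have $e_3\Lambda=ae_1\cE=0$. Commuting with $e_1$ repeatedly gives $e_n\Lambda=0$ for all $n\ge3$. But $e_5$ also equals $[e_2,e_3]$, so
\[
0=e_5\Lambda=-a\,e_3\cE .
\]
If $a\ne0$, then $e_3\cE=0$, and so $4e_2\cE=[e_{-1},e_3]\cE=0$. It follows that $a\cE=[e_2,e_{-2}]\cE=-4e_0\cE=0$, a contradiction.

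Thus $e_n\Lambda=0$ for every $n\ge1$, while $e_0\Lambda=-2\Lambda$. By the Poincar\'e--Birkhoff--Witt theorem, the module generated by $\Lambda$ is spanned by eigenvectors of $e_0$ with eigenvalue at most $-2$. These vanish at $1$, because $R_01=0$. So $\Lambda$ vanishes on $\cU\cdot1=\cP$, that is, $e_{-2}\cE=0$.

The same argument with $e_n$ replaced by $-e_{-n}$ gives $e_2\cE=0$. Since $e_{\pm1}$ and $e_{\pm2}$ generate the Witt algebra, $\cE\circ R_n=0$ for all $n$.
\end{proof}

\subsection{The barrier at central charge 25}

\begin{proposition}\label{prop:barrier}
If there is a $(Q,\alpha)$-decoupling loop for which $\Theta$ is trivial, then $Q\ge2$.
\end{proposition}

\begin{proof}
By Corollary~\ref{cor:tilt} we may assume that $\alpha=Q$.

\emph{Step 1: The inner field is Gaussian.} For $\alpha=Q$ and $n\neq0$, equation \eqref{eq:T} reads
\[
\mathsf L_n=-QnJ_n-\sum_{k\ne0,n}J_kJ_{n-k}.
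\]
Let $\ol J_n$ and $\ol{\mathsf L}_n$ be the same operators in the variables $\ol s$. For $n\ne0$ we have $J_n\Gamma=-\ol J_{-n}\Gamma$, and hence $\mathsf L_n\Gamma=\ol{\mathsf L}_{-n}\Gamma$. This identity is clear for $n=0$ as well.

So the functional $\cE_0(x\otimes\ol{x'})=x(\partial_s)\ol{x'}(\partial_{\ol s})\Gamma(0)$ satisfies $\cE_0(1)=1$ and $\cE_0\circ R_n=0$ for all $n$. Since $\Theta$ is trivial, $\cE$ and $\cE_0$ agree on $\cU\cdot1=\cP$. Therefore $\E|V(s,0)|^2=\Gamma(s)$ for finitely supported $s$, and \eqref{eq:laplace} gives $\E\,e^{(H,\rho)}=\Gamma(s)^2$. This says that $H$ is the Gaussian function of Lemma~\ref{lem:gmc}.

\emph{Step 2: Comparison of two exponents.} Apply \eqref{eq:laplace} with $\rho=p(\delta_z-\delta_0)$ and $\tau=0$. Writing $z=re^{i\theta}$, we get
\[
m_r(p):=\E[M_r(p)\mid f,G]=(1-r^2)^{p^2/2}\int_0^{2\pi}|\hat f'(z)|^{pQ-p^2/2}\,\Big|\frac{\hat f(z)}z\Big|^{p^2-pQ}\frac{d\theta}{2\pi}.
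\]
Suppose that $Q<2$, and choose $p$ with $\frac Q2<p<\min(1,Q)$. Since $\eta$ is a Jordan loop in $\C$, the map $\hat f$ is bounded. By the Schwarz lemma and Koebe's theorem, there is a random $C<\infty$ with
\[
|\hat f'(z)|\le\frac C{1-r^2},\qquad\frac14\le\Big|\frac{\hat f(z)}z\Big|\le C .
\]
The exponent $pQ-p^2/2$ is increasing on $[0,Q]$. Therefore, for a random $C'<\infty$,
\[
m_r(p)\le C'\,(1-r^2)^{(p-Q/2)^2}\,m_r(Q/2).
\]
Since $\E\,m_r(Q/2)=1$, it follows that $m_r(p)\to0$ in probability as $r\to1$. But by Lemma~\ref{lem:gmc} the variables $m_r(p)$ are uniformly integrable and have mean one. This is a contradiction.
\end{proof}

\subsection{From the quantum sphere to decoupling loops}

\begin{proposition}\label{prop:transfer}
Let $\gamma\in(0,2)$ and $Q=\frac\gamma2+\frac2\gamma$. If a loop measure $\mu$ splits the $\gamma$-quantum sphere, then its shape law $\cL$ is $1$-centered and $(Q,\gamma)$-decoupling.
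\end{proposition}

\begin{proof}
\emph{Step 1: Centering.} Let $\mu_1$ be the restriction of $\mu$ to bounded domains with capacity in $[1,e]$. It is translation invariant. By Fubini's theorem, for $\Psi\ge0$,
\[
\int\mathbf 1_{0\in D}\,\frac1{|D|}\int_D\Psi(D-z)\,d^2z\,\mu_1(dD)=\int\mathbf 1_{0\in D}\,\Psi(D)\,\mu_1(dD),
\]
where $|D|$ is the Euclidean area. This says that $\cL$ is $1$-centered.

\emph{Step 2: Two descriptions of the marked surfaces.} Under $\QS\otimes\mu$, sample two points from the unnormalized quantum area measure. Restrict to the event that the first lies in $D$ and the second lies outside $\ol D$. Embed each side in $\D$ with its marked point at $0$ and an independent uniform rotation. Let $\mathsf M$ be the law of the resulting fields $(X,Y)$, additive constants included. By \eqref{eq:split},
\begin{equation}\label{eq:M}
\mathsf M=\int(\mathsf P_\bullet+a)\times(\mathsf P^*_\bullet+a)\,e^{2\gamma a}\,m(da),
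\end{equation}
where $\mathsf P_\bullet$ and $\mathsf P_\bullet^*$ are obtained from $\mathsf P$ and $\mathsf P^*$ by the same marking and embedding.

On the other hand, the restriction of $\mu$ to $\{0\in D,\ \infty\notin\ol D\}$ is invariant under rotations and dilations. So it is a constant times the image of $\cL$ under a Haar distributed rotation and dilation. We may apply this map to the field instead of the loop. By Proposition~\ref{prop:LF}, $\mathsf M$ is then a constant times the law of \eqref{eq:XY}, where $\phi$ is the field \eqref{eq:LF} and $\eta$ is an independent sample from $\cL$ with capacity one.

\emph{Step 3: Changing the singularity at infinity.} Let $k=2Q-2\gamma$, let $\omega$ be the uniform probability measure on $\{|w|=\frac12\}$, and let $\nu=G_*\omega$. Put $u(w)=\log^+\frac1{2|w|}$. Since $\eta$ has capacity one,
\[
(Y,\omega)=(\phi,\nu)+2Q\log2,\qquad\int\log|\zeta-\zeta'|\,\nu(d\zeta')=\log2+u(G^{-1}(\zeta)),
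\]
where $u\circ G^{-1}$ is extended by zero to $\ol D$.

Weight $\mathsf M$ by $e^{k(Y,\omega)}$ and apply Girsanov's theorem to $h$, given $\eta$. The weight cancels the density of $c$, and the shift of $h$ cancels the term $-k\log^+|\cdot|$ in \eqref{eq:LF}. The normalizing factor is a constant times
\[
\exp\Big(-\gamma k\int\log|\zeta|\,d\nu-\frac{k^2}2\iint\log|\zeta-\zeta'|\,d\nu\,d\nu\Big).
\]
Both integrals equal $\log2$, so the law of $\eta$ is unchanged. Under the weighted measure the field is thus $h-\gamma\log|\cdot|-k\,u\circ G^{-1}+c$, with $c$ sampled from Lebesgue measure.

Now restrict to $\{(Y,\omega)\in[0,1]\}$. This is an interval of length one for $c$, so we obtain a finite non-zero measure. After normalization, and modulo constants, $(X,Y+ku)$ has under this measure the law of the fields of Section~\ref{sec:intro-cone} with $\alpha=\gamma$ and $\eta\sim\cL$.

Let $A$ and $B$ be non-negative functions of a field modulo constants. The integral $(\mathsf P_\bullet+a)[A]$ does not depend on $a$. So by \eqref{eq:M},
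\[
\mathsf M\big[A(X)\,B(Y+ku)\,e^{k(Y,\omega)}\,\mathbf 1_{(Y,\omega)\in[0,1]}\big]
\]
is $\mathsf P_\bullet[A]$ times a quantity which depends only on $B$. This is the required independence.
\end{proof}

\begin{corollary}\label{cor:classify}
Statements (i)--(iii) of Theorem~\ref{thm:cone} hold for the laws of $(Q,\alpha)$-decoupling loops with trivial $\Theta$.
\end{corollary}

\begin{proof}
By \eqref{eq:determine} there is at most one such law, and by Proposition~\ref{prop:barrier} there is none when $Q<2$.

Let $Q>2$, and note that $\Delta_\gamma=1$. By Theorem~\ref{thm:AHS} and Propositions~\ref{prop:transfer} and~\ref{prop:trivial}, the law $\cL_{\gamma^2}$ is $(Q,\gamma)$-decoupling with trivial $\Theta$. Let $\cL$ be any $(Q,\alpha)$-decoupling law with trivial $\Theta$. Apply Corollary~\ref{cor:tilt} with $\alpha'=Q$ to both laws. By \eqref{eq:determine}, the measures $|q|^{2\Delta_Q-2\Delta_\alpha}\cL$ and $|q|^{2\Delta_Q-2}\cL_{\gamma^2}$ are proportional. Since $q\ne0$, the law $\cL$ is proportional to $|q|^{2\Delta_\alpha-2}\cL_{\gamma^2}$, which must therefore be finite.

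Conversely, if this measure is finite, then by Corollary~\ref{cor:tilt} its normalization is $(Q,\alpha)$-decoupling with trivial $\Theta$. By Theorem~\ref{thm:thick}, it is finite exactly when $2\Delta_\alpha>1+\frac{\gamma^2}8=2\Delta_{\gamma/2}$. This is the condition $\frac\gamma2<\alpha<2Q-\frac\gamma2$.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm:sphere} and~\ref{thm:cone}]
Under $\cL_{\gamma^2}$ the origin is a uniform point of $D$, and $|q|=\CR_D(0)/\capa(\ol D)$. Capacity is translation invariant, so weighting by $|q|^{2\Delta_\alpha-2}$ gives a $\Delta_\alpha$-centered law whenever the weight is integrable. Theorem~\ref{thm:cone} now follows from Proposition~\ref{prop:trivial} and Corollary~\ref{cor:classify}.

Suppose that $\mu$ splits the $\gamma$-quantum sphere. By Proposition~\ref{prop:transfer} and Theorem~\ref{thm:cone} with $\alpha=\gamma$, its shape law is $\cL_{\gamma^2}$. By invariance under rotations and dilations, $\mu=C\,\SLE^\lp_{\gamma^2}$ on the set $\{0\in D,\ \infty\notin\ol D\}$, for some constant $C$. Countably many M\"obius images of this set cover all Jordan domains. Hence the equality holds everywhere. Together with Theorem~\ref{thm:AHS}, this proves Theorem~\ref{thm:sphere}.
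\end{proof}

\subsection{General decoupling loops}

\begin{proof}[Proof of Theorem~\ref{thm:general}]
Let $\eta$ be $(Q,\alpha)$-decoupling. Consider the submodule
\[
N=\{P\in\cP:\cE(UP)=0\text{ for all }U\in\cU\},
\]
and let $M=\cP/N$. We have $1\notin N$, and \eqref{eq:char} shows that $P-\cE(P)1\in N$ for every $P\in\cP_0$. So the zero weight space of $M$ is the line spanned by $1$.

The module $M$ is simple. Indeed, a non-zero submodule contains a non-zero weight vector $P$, and $\cE(UP)\ne0$ for some homogeneous $U$. Then $UP$ is a non-zero multiple of $1$ in $M$, and $1$ generates $M$.

The antilinear involution $x\otimes\ol{x'}\mapsto x'\otimes\ol x$ intertwines $R_n$ with $-R_{-n}$ and conjugates the values of $\cE$. It therefore preserves $N$, so the weights of $M$ are symmetric about $0$. If $M$ is a highest or lowest weight module, it is thus finite dimensional. Since the Witt algebra is simple and infinite dimensional, $M$ is then the trivial module, which is a submodule of $T_0$.

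By Theorem~\ref{thm:mathieu}, $M$ is in all cases a subquotient of some $T_\lambda$. Consequently, for $U\in\cU_0$, the number $\Theta(U)$ is the eigenvalue of $U$ on $b_0\in T_\lambda$. By \eqref{eq:determine}, $\lambda$ determines the law of $\eta$.

In $T_\lambda$ we have $R_1R_{-1}b_0=\lambda(1-\lambda)b_0$. In $\cP$ we have
\[
R_1R_{-1}1=2\Delta\cdot1-L_{-1}1\otimes\ol{L_{-1}1},\qquad V[L_{-1}1,1]=2\Delta a_2,
\]
where the second identity is Lemma~\ref{lem:ward} with $v=1$. Therefore
\[
\lambda(1-\lambda)=2\Delta-4\Delta^2\,\E|a_2|^2 .
\]
Each value of $\E|a_2|^2$ thus allows at most two values of $\lambda$, which proves the first claim.

If $\E|a_2|^2=1/(2\Delta)$, then $\lambda\in\{0,1\}$. For $\lambda=0$ we have $R_nb_0=0$ for all $n$, and for $\lambda=1$ we have $R_nb_{-n}=0$ for all $n$. In both cases $\Theta$ is trivial. Conversely, a trivial $\Theta$ gives $\Theta(R_1R_{-1})=0$, and so $\E|a_2|^2=1/(2\Delta)$. The second claim now follows from Corollary~\ref{cor:classify}.
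\end{proof}

\end{document}
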